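\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\spr}{spr}

\title{Uniqueness and long-time validity of replica-mean-field limits\\ for intensity-based neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The replica-mean-field method of Baccelli and Taillefumier predicts the stationary firing rates of an excitatory linear Galves--L\"ocherbach network through a system of self-consistency equations. These equations were known to have a solution, and the Poisson Hypothesis behind them was known to hold on bounded time intervals. We prove that the solution is unique for every network, as conjectured, and that fixed-point iteration converges to it geometrically. With no restriction on the synaptic weights, we then show that a network of $M$ replicas started from the predicted state satisfies the Poisson Hypothesis with error $O(M^{-1/2})$ up to times exponential in $M$. We obtain the same error for the invariant law of the replica network in the counting-neuron model with arbitrary parameters, in all feedforward networks, and in recurrent networks under explicit conditions. Convergence of the invariant law for the remaining, strongly recurrent networks is left open. The proofs combine an energy inequality for distribution functions with a bound on the neuronal transfer function at all frequencies.
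\end{abstract}

\section{Introduction}

In an intensity-based network, each neuron fires at a stochastic rate that rises when the neuron receives a spike and is reset when it emits one. The stationary firing rates of such a network can rarely be computed. Baccelli and Taillefumier \cite{BT} proposed to study instead $M$ replicas of the network that exchange spikes at random. As $M\to\infty$, the inputs of a neuron should become independent Poisson processes while the synaptic weights keep their size. Under this \emph{Poisson Hypothesis}, the stationary rates of a linear Galves--L\"ocherbach (LGL) network solve a finite system of self-consistency equations, which defines its replica-mean-field (RMF) limit.

The main theorem of \cite{BT} shows that this system has at least one solution. Uniqueness and the Poisson Hypothesis are left there as conjectures. The Poisson Hypothesis has since been proved on bounded time intervals \cite{Dav1,Dav2}. Such results do not reach the stationary regime, because a mean-field limit can be accurate at each fixed time and still have an unstable equilibrium.

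This paper proves three results on the stationary regime.
\begin{enumerate}
\item The self-consistency equations of every LGL network have exactly one solution (Theorem~\ref{th:unique}).
\item For every LGL network with positive reset values, the corresponding RMF state describes the $M$-replica network started from it up to times $e^{cM}$, with error $O(M^{-1/2})$ in total variation (Theorem~\ref{th:long}).
\item The invariant law of the $M$-replica network obeys the same estimate for several classes of networks, two of which allow arbitrarily large weights (Theorem~\ref{th:stat}).
\end{enumerate}
The third result does not cover all networks. Section~\ref{sec:future} describes what is missing.

As an illustration, take the counting-neuron model: $K$ neurons with base rate $b$ and no relaxation, all connected with the same weight $\mu$. The self-consistency equation is
\begin{equation}\label{eq:count}
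\frac1\beta=\int_0^\infty\exp\Big(-bt-(K-1)\beta\Big(t-\frac{1-e^{-\mu t}}{\mu}\Big)\Big)\,dt .
\end{equation}
For all $K$, $b$, and $\mu$, Theorem~\ref{th:stat} shows that the stationary firing rate of the $M$-replica network converges to the root $\beta$ of \eqref{eq:count}. It also shows that any fixed number of neurons become independent, each driven by a Poisson process of rate $(K-1)\beta$.

\medskip
\noindent{\bf Methodology.}
A Poisson-driven LGL neuron fires as a renewal process whose hazard rate is nondecreasing and concave. Monotonicity makes the self-consistency map a contraction in logarithmic coordinates. Concavity implies that the neuron attenuates relative modulations of its inputs at every frequency, which gives linear stability for all weights. To pass to finitely many replicas, we remove the relaxation by a Poisson randomization of the intensities and compare distribution functions in $L^2$. In this norm, excitation is nonexpansive, whereas resets dissipate the squared error of the firing rate. The resulting Lyapunov functions apply directly to the $M$-replica generator.

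\medskip
\noindent{\bf Applications.}
The frequency bound shows that the asynchronous state of an RMF network of excitatory LGL neurons never loses stability, whatever the connectivity. The theorems also justify the iteration used for the numerical results of \cite{BT}, and identify the computed rates as limits of stationary rates for the feedforward networks considered there.

\medskip
\noindent{\bf Structure.}
Section~\ref{sec:model} defines the models and Section~\ref{sec:main} states the theorems. Section~\ref{sec:appl} presents the frequency bound and discusses network architectures. The proofs are in Section~\ref{sec:proofs}, and open questions in Section~\ref{sec:future}.

\medskip
\noindent{\bf Related work.}
Baccelli, Davydov, and Taillefumier proved the Poisson Hypothesis over finitely many steps in discrete time \cite{BDT}. Davydov treated LGL networks without relaxation on bounded time intervals \cite{Dav1}, and then a wider class of dynamics \cite{Dav2}. These results allow initial laws far from equilibrium, which we do not consider. Recent stationary RMF computations remain conditional on the Poisson Hypothesis \cite{Pap}. With inhibition and nonlinear intensities, the self-consistency equations can have several solutions \cite{YT}. For a related one-population model with finite weights, propagation of chaos is uniform in time below a coupling threshold \cite{ACJL}.

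More is known for one population in the thermodynamic limit, where the weights vanish. Fournier and L\"ocherbach proved convergence to equilibrium in total variation in the absence of relaxation \cite{FL}. The last part of our treatment of the counting-neuron model adapts their approach. Cormier, Tanr\'e, and Veltz used Volterra equations to treat weak coupling \cite{CTV1} and to exhibit Hopf bifurcations for nonlinear intensities \cite{CTV2}. Cormier gave a spectral criterion for local stability, together with a structural condition that implies it \cite{Cor}. Proposition~\ref{prop:gain} below verifies the analogue of this criterion for all heterogeneous LGL networks. Exponentially long exit times were obtained for saturating intensities by L\"ocherbach and Monmarch\'e \cite{LM}.

Several of our tools are classical: the logarithmic metric for monotone maps \cite{Tho}, the linear response of renewal neurons \cite{Ger}, the Poisson representation \cite{GC}, and Lyapunov functions defined by integration along a linear flow \cite{Dat}. The $L^2$ distance between distribution functions is Cram\'er's distance. Related $H^{-1}$ norms are used for integrate-and-fire networks in \cite{JZ}.

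\section{Point-process framework for replica networks}\label{sec:model}

This section recalls from \cite{BT} the two objects that we compare: the finite-replica network (Section~\ref{sec:replica}) and the Poisson-driven neuron (Section~\ref{sec:poisson}).

\subsection{Finite-replica models}\label{sec:replica}

An LGL network of $K\ge2$ neurons has synaptic weights $\mu_{ij}\ge0$ from $j$ to $i$, with $\mu_{ii}=0$, relaxation times $\tau_i\in(0,\infty]$, base rates $b_i>0$, and reset values $0<r_i\le b_i$. When $\tau_i=\infty$, we set $b_i=r_i$.

For $M\ge2$, the $M$-replica network is the Markov process of intensities $\lambda_{m,i}(t)\in[r_i,\infty)$, where $1\le m\le M$ is the replica and $1\le i\le K$ is the class. Between spikes, $\dot\lambda_{m,i}=(b_i-\lambda_{m,i})/\tau_i$. Neuron $(n,j)$ spikes at rate $\lambda_{n,j}$, and its intensity is then reset to $r_j$. At the same instant, independently for each $i\ne j$, a replica $m\ne n$ is drawn uniformly and $\lambda_{m,i}$ increases by $\mu_{ij}$.

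We denote the generator by $\cA$. The process does not explode and has a unique invariant law $\Pi_M$, which has finite exponential moments \cite[Sections 2.2 and 3.1]{BT}. By uniqueness, $\Pi_M$ is invariant under permutations of the replicas. The empirical rates and moments are
\[
B_i=\frac1M\sum_m\lambda_{m,i},\qquad Y_p=\frac1M\sum_{m,i}\lambda_{m,i}^p .
\]
Throughout, $c$ and $C$ denote positive constants that depend only on the parameters of the LGL network and may change from line to line.

\subsection{Poisson-driven neurons}\label{sec:poisson}

Fix $\beta\in\R_+^K$. The Poisson-driven neuron of class $i$ has an intensity $\Lambda_i$ that relaxes and resets as above. For each $j\ne i$, this intensity increases by $\mu_{ij}$ at the points of an independent Poisson process of rate $\beta_j$. Put $\kappa_i(t)=\int_0^te^{-s/\tau_i}ds$ and
\begin{gather*}
k_{ij}(t)=1-e^{-\mu_{ij}\kappa_i(t)},\qquad
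h_i(t)=r_i+(b_i-r_i)(1-e^{-t/\tau_i})+\sum_j\beta_jk_{ij}(t),\\
S_i(t)=\exp\Big(-\int_0^th_i(s)\,ds\Big),\qquad \bar S_i(t)=\int_t^\infty S_i(s)\,ds .
\end{gather*}
The functions $k_{ij}$ and $h_i$ are smooth, bounded, nondecreasing, and concave. By the formula for the Laplace functional of a Poisson process,
\begin{equation}\label{eq:first}
\PP\big(\text{no spike in }(0,t]\mid\Lambda_i(0)=\lambda\big)=e^{-(\lambda-r_i)\kappa_i(t)}S_i(t).
\end{equation}
The spikes therefore form a renewal process with hazard rate $h_i$, and the stationary firing rate is $F_i(\beta)=1/\bar S_i(0)$. The self-consistency equations of \cite{BT} are
\begin{equation}\label{eq:sc}
\beta_i=F_i(\beta),\qquad 1\le i\le K .
\end{equation}
The regenerative process $\Lambda_i$ has a unique invariant law, whose mean is $F_i(\beta)$. This law has all exponential moments, because for $u>0$ the generator maps $e^{u\lambda}$ to a function bounded above by $(C_u-\lambda)e^{u\lambda}+C_u\lambda$.

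\section{The replica-mean-field limit at long times}\label{sec:main}

We first state the uniqueness of the RMF state (Section~\ref{sec:uniq}), and then its relation to finite-replica networks (Section~\ref{sec:ph}).

\subsection{Uniqueness of the stationary rates}\label{sec:uniq}

\begin{theorem}\label{th:unique}
For every LGL network, \eqref{eq:sc} has exactly one solution $\beta\in\R_+^K$. From any starting point in $\R_+^K$, the iterates of $F$ converge to $\beta$ geometrically fast. Both statements remain true if $r_i=0$ for some neurons with $\tau_i<\infty$.
\end{theorem}

Except in the proof of this theorem, $\beta$ now denotes this solution, and $\pi_i$ denotes the invariant law of the corresponding Poisson-driven neuron. The \emph{RMF state} is the law under which all the $\lambda_{m,i}$ are independent with $\lambda_{m,i}\sim\pi_i$.

\subsection{The Poisson Hypothesis}\label{sec:ph}

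Observe the $NK$ neurons of the first $N$ replicas during $[t,t+T]$. Record their intensities, the spikes they emit, and the spikes they receive from each class. Let $\mathcal P^{M,N}_{t,T}$ be the law of this record, shifted to $[0,T]$. Let $\mathcal P^N_T$ be the law of the same record for independent stationary Poisson-driven neurons, $N$ of each class. We prove the Poisson Hypothesis in the quantitative form
\begin{equation}\label{eq:PH}
d_{\mathrm{TV}}\big(\mathcal P^{M,N}_{t,T},\mathcal P^N_T\big)\le\frac{CN(1+T)}{\sqrt M},\qquad M\ge2,\quad 1\le N\le M .
\end{equation}

\begin{theorem}\label{th:long}
For every LGL network, there are $c,C>0$ with the following property. If the $M$-replica network starts from the RMF state, then \eqref{eq:PH} holds whenever $t+T\le e^{cM}$, and
\[
\int_t^{t+1}\E|B(s)-\beta|^2\,ds\le\frac CM,\qquad 0\le t\le e^{cM}.
\]
\end{theorem}

The next theorem concerns the invariant law. We write $\spr$ for the spectral radius.

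\begin{theorem}\label{th:stat}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\spr\big((\mu_{ij}/r_i)_{i,j}\big)<4$;
\item[(b)] $\sum_j\mu_{ij}\beta_j<(e^2-1)\,r_i\beta_i$ for every $i$;
\item[(c)] the network is a counting-neuron model: $\tau_i=\infty$, $r_i=b$, and $\mu_{ij}=\mu$ for $i\ne j$, with arbitrary $K\ge2$ and $b,\mu>0$.
\end{enumerate}
Then, under $\Pi_M$, the bound \eqref{eq:PH} holds for all $t,T\ge0$, and $\E|B-\beta|\le C/\sqrt M$. In cases (a) and (b), we also have $\E|B-\beta|^2\le C/M$ and $|\E\lambda_{m,i}-\beta_i|\le C/M$.
\end{theorem}

\section{Neuroscience applications}\label{sec:appl}

We explain here why excitation cannot destabilize the RMF state (Section~\ref{sec:transfer}), and which architectures are covered by Theorem~\ref{th:stat} (Section~\ref{sec:arch}).

\subsection{Dynamical transfer functions}\label{sec:transfer}

Deliver one extra spike of class $j$, at time $0$, to a stationary Poisson-driven neuron of class $i$. Let $g_{ij}(t)$ be the resulting change in $\E\Lambda_i(t)$. The dynamical transfer function is $\hat g_{ij}(\omega)=\int_0^\infty e^{-\ii\omega t}g_{ij}(t)\,dt$. Define also
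\[
p_{ij}=\beta_j\int_0^\infty k_{ij}(t)S_i(t)\,dt ,
\]
the fraction of the spikes of $i$ that are due to the term $\beta_jk_{ij}$ of its hazard rate. Since $\int h_iS_i=1$ and $\int S_i=1/\beta_i$, we have
\begin{equation}\label{eq:sub}
\sum_jp_{ij}\le1-r_i/\beta_i<1 .
\end{equation}

\begin{proposition}\label{prop:gain}
For every LGL network, every $\omega\in\R$, and every $a\in\mathbb C^K$,
\[
\Big|\frac1{\beta_i}\sum_j\hat g_{ij}(\omega)\beta_ja_j\Big|^2\le\sum_jp_{ij}|a_j|^2,\qquad 1\le i\le K .
\]
\end{proposition}

If $a_j$ is the relative amplitude of a small modulation of input $j$, the left-hand side is the squared relative amplitude of the output. By \eqref{eq:sub}, the output is less modulated than the most modulated input. No loop of synapses can therefore sustain a small oscillation. This contrasts with the Hopf bifurcations that occur for nonlinear intensities \cite{CTV2}.

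\subsection{Feedforward and recurrent networks}\label{sec:arch}

The spectral radius in condition (a) depends only on the synapses that lie on directed cycles. It vanishes for feedforward networks, whatever their weights. This includes the sparse, strongly coupled layered networks for which \cite{BT} reports the largest gain over the thermodynamic limit. Their RMF rates are thus within $O(1/M)$ of the stationary rates of the $M$-replica network.

For recurrent networks, condition (b) can be checked after computing $\beta$ by iteration. When all the rates $\beta_i$ are equal, it reads $\sum_j\mu_{ij}/r_i<e^2-1\approx6.39$. Case (c) and Theorem~\ref{th:long} place no limit on the strength of recurrence.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:pfuniq} proves Theorem~\ref{th:unique}. Section~\ref{sec:markov} derives the energy inequality and reduces the Poisson Hypothesis to an estimate on the empirical rates. Section~\ref{sec:stab} proves Proposition~\ref{prop:gain} and Theorem~\ref{th:long}, and Section~\ref{sec:inv} proves Theorem~\ref{th:stat}.

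We use the following fact several times. If $\Gamma$ is a nonnegative matrix and $\spr\Gamma<s$, then $w=\sum_{n\ge0}s^{-n}\Gamma^n\one$ is a positive vector with $\Gamma w\le sw$. Conversely, the existence of such a vector implies $\spr\Gamma\le s$.

\subsection{Solution to the self-consistency equations}\label{sec:pfuniq}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
$i)$ \emph{Invariant boxes.} The map $F$ is nondecreasing, and $\alpha=\min_iF_i(0)>0$. Since $k_{ij}(t)\le\mu_{ij}t$, we have $h_i(t)\le b_i+Cst$ at $\beta=s\one$. Hence $F_i(s\one)\le C\sqrt s$ for $s\ge1$. For all large $s$, the box $[\alpha,s]^K$ is therefore mapped into itself. Every orbit enters such a box after one step.

$ii)$ \emph{Contraction.} As $h_i$ is nondecreasing, $h_i(t)\bar S_i(t)\le\int_t^\infty h_iS_i=S_i(t)$. Differentiating $1/F_i=\int S_i$ gives
\[
\frac{\partial\log F_i}{\partial\log\beta_j}=F_i\,\beta_j\int_0^\infty k_{ij}\bar S_i\ge0 .
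\]
Let $h_i^0$ be the hazard rate for $\beta=0$, which is positive on $(0,\infty)$. Then
\[
\sum_j\frac{\partial\log F_i}{\partial\log\beta_j}=F_i\int_0^\infty(h_i-h_i^0)\bar S_i\le1-F_i\int_0^\infty h_i^0\bar S_i<1 .
\]
By continuity, this sum is bounded away from $1$ on each box. So $F$ is a strict contraction of each large box for the distance $\max_i|\log\beta_i-\log\beta_i'|$, and Banach's theorem applies.
\end{proof}

\subsection{Markovian analysis}\label{sec:markov}

In the remaining proofs, the network starts either from the RMF state or from $\Pi_M$. We write $z=B-\beta$. Neuron $(m,i)$ receives spikes of class $j\ne i$ at rate
\begin{equation}\label{eq:input}
\frac1{M-1}\sum_{n\ne m}\lambda_{n,j}=B_j+\frac{B_j-\lambda_{m,j}}{M-1},
\end{equation}
so its total input rate is at most $2Y_1$.

\subsubsection{Moment bounds}

Intensities are bounded below, so $c\le Y_p\le CY_{p+1}$ for each fixed $p$. H\"older's inequality gives $Y_pY_q\le KY_{p+q}$.

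\begin{lemma}\label{lm:mom}
For each integer $p\ge1$, we have $\sup_{M,t}\E Y_p(t)<\infty$.
\end{lemma}

\begin{proof}
Relaxation, deliveries, and resets contribute to $\cA Y_p$ at most $C_p$, $C_pY_1Y_{p-1}$, and $C_pY_1-Y_{p+1}$, respectively. Thus $\cA Y_p\le C_p'Y_p-Y_{p+1}\le C_p''-Y_p$. Under $\Pi_M$ we have $\E\cA Y_p=0$, and in the RMF state $\E Y_p(0)$ does not depend on $M$.
\end{proof}

These bounds justify Dynkin's formula for the functions of polynomial growth used below.

\subsubsection{Energy inequality}

For $y\ge0$, let $\mathsf P_i(y)$ be the law of $Z/\tau_i$, where $Z$ is Poisson with mean $\tau_iy$. If $\tau_i=\infty$, let $\mathsf P_i(y)=\delta_y$. These laws form a convolution semigroup in $y$, with mean $y$ and Laplace transform $t\mapsto e^{-y\kappa_i(t)}$. Let $J_{ij}$ have law $\mathsf P_i(\mu_{ij})$, and put $J_{i0}=1/\tau_i$. Sums over $j$ always run from $1$ to $K$.

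A \emph{tail} is a function $Q(x)=\PP(X>x)$ of $x\ge0$, where $X\ge0$ has all moments. The linear span $\cD$ of the tails is dense in $H=L^2(0,\infty)$. We write $\|\cdot\|$ for $L^2$ norms and $I\zeta=\int_0^\infty\zeta$. For a tail $Q$ and for $\zeta\in\cD$, set
\begin{align*}
\Delta_{ij}[Q](x)&=\PP(X\le x<X+J_{ij}),\\
D_{ij}\zeta(x)&=\E\big[\zeta(x-J_{ij})\one_{J_{ij}\le x}\big]-\zeta(x),\\
R_i\zeta(x)&=(r_i+x)\zeta(x)+\int_x^\infty\zeta ,
\end{align*}
where $X$ and $J_{ij}$ are independent. The map $\Delta_{ij}$ is affine with linear part $D_{ij}$, and $R_iQ(x)=\E[(r_i+X)\one_{X>x}]$. Right shifts are isometries of $H$, so $\|D_{ij}\|\le2$ and
\begin{equation}\label{eq:diss}
\langle\zeta,D_{ij}\zeta\rangle\le0,\qquad
2\langle\zeta,R_i\zeta\rangle=2\int_0^\infty(r_i+x)\zeta^2\,dx+(I\zeta)^2 .
\end{equation}

Let $e_i(\lambda)$ be the tail of $\mathsf P_i(\lambda-r_i)$. It increases with $\lambda$, takes values in $[0,1]$, and has integral $\lambda-r_i$. Hence
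\begin{equation}\label{eq:holder}
\|e_i(\lambda)-e_i(\lambda')\|^2\le|\lambda-\lambda'| .
\end{equation}
Deliveries, relaxation, and resets act on $e_i$ through the identities
\begin{equation}\label{eq:inter}
\begin{aligned}
e_i(\lambda+\mu_{ij})-e_i(\lambda)&=\Delta_{ij}[e_i(\lambda)],\\
\frac{b_i-\lambda}{\tau_i}\,\partial_\lambda e_i(\lambda)-\lambda e_i(\lambda)&=(b_i-r_i)\Delta_{i0}[e_i(\lambda)]-R_ie_i(\lambda).
\end{aligned}
\end{equation}
The first is the semigroup property. For the second, suppose that $\tau_i<\infty$, let $Z$ be Poisson with mean $\tau_i(\lambda-r_i)$, and let $n=\lfloor\tau_ix\rfloor$. At the point $x$, we have $e_i=\PP(Z>n)$ and $\Delta_{i0}[e_i]=\PP(Z=n)$. Thus $\partial_\lambda e_i=\tau_i\Delta_{i0}[e_i]$ and
\[
R_ie_i=r_ie_i+(\lambda-r_i)\PP(Z\ge n)=\lambda e_i+(\lambda-r_i)\Delta_{i0}[e_i],
\]
which gives the identity. If $\tau_i=\infty$, the derivative term is absent and $R_ie_i=\lambda e_i$.

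We now introduce the empirical and stationary tails:
\[
Q_i=\frac1M\sum_me_i(\lambda_{m,i}),\qquad q_i=\int e_i\,d\pi_i,\qquad \xi_i=Q_i-q_i,\qquad\varphi_{ij}=\Delta_{ij}[q_i].
\]
Then $I\xi_i=z_i$ and $\|\xi_i\|^2\le\|\xi_i\|_{L^1}\le CY_1$. Also $\varphi_{ij}\ge0$ and $I\varphi_{ij}=\mu_{ij}$ for $j\ge1$. By \eqref{eq:inter}, the invariance of $\pi_i$ gives
\begin{equation}\label{eq:flux}
(b_i-r_i)\varphi_{i0}+\sum_j\beta_j\varphi_{ij}=R_iq_i\le\beta_i .
\end{equation}
Define the linearized operator $\cL$ on $\cD^K$ and the quadratic remainder $\cN$ by
\[
A_i=(b_i-r_i)D_{i0}+\sum_j\beta_jD_{ij}-R_i,\qquad
(\cL\zeta)_i=A_i\zeta_i+\sum_j(I\zeta_j)\varphi_{ij},\qquad
\cN_i=\sum_jz_jD_{ij}\xi_i .
\]

\begin{proposition}\label{prop:energy}
We have $\cA\xi=\cL\xi+\cN+\varepsilon$ with $\|\varepsilon\|\le CY_1/M$. For every bounded linear map $V$ from $H^K$ to a Hilbert space,
\begin{equation}\label{eq:quad}
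\cA\|V\xi\|^2\le2\langle V\xi,V(\cL\xi+\cN)\rangle+C\|V\|^2\,Y_2/M .
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
\cA\|\xi_i\|^2\le-z_i^2-2\int_0^\infty(r_i+x)\xi_i^2\,dx+2\sum_jz_j\langle\xi_i,\varphi_{ij}\rangle+CY_2/M .
\end{equation}
\end{proposition}

\begin{proof}
Equations \eqref{eq:input} and \eqref{eq:inter} yield
\begin{equation}\label{eq:AQ}
\cA Q_i=(b_i-r_i)\Delta_{i0}[Q_i]+\sum_jB_j\Delta_{ij}[Q_i]-R_iQ_i+\varepsilon_i,
\end{equation}
where
\[
\varepsilon_i=\frac1{M(M-1)}\sum_{m,j}(B_j-\lambda_{m,j})\Delta_{ij}[e_i(\lambda_{m,i})].
\]
By \eqref{eq:holder}, $\|\varepsilon_i\|\le CY_1/M$. Subtracting the equality in \eqref{eq:flux} gives the first claim.

By \eqref{eq:holder} again, a spike of neuron $(m,j)$ changes $\xi$ by a vector of squared norm at most $C\lambda_{m,j}/M^2$. Therefore
\[
\cA\|V\xi\|^2\le2\langle V\xi,V\cA\xi\rangle+C\|V\|^2Y_2/M .
\]
Since $\|\xi\|\|\varepsilon\|\le CY_1^{3/2}/M\le CY_2/M$, this proves \eqref{eq:quad}. Finally, the coefficient of $D_{ij}\xi_i$ in $(\cL\xi+\cN)_i$ is $B_j\ge0$, so \eqref{eq:energy} follows from \eqref{eq:diss}.
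\end{proof}

\subsubsection{From empirical rates to Poisson inputs}

\begin{lemma}\label{lm:couple}
For the network started from the RMF state, \eqref{eq:PH} holds if $\int_s^{s+1}\E|z(u)|\,du\le C/\sqrt M$ for all $0\le s\le t+T$. Under $\Pi_M$, it holds for all $t,T$ if $\E|z|\le C/\sqrt M$.
\end{lemma}

\begin{proof}
We may assume that $N\le\sqrt M$ and $KN\le(M-1)/2$, since otherwise \eqref{eq:PH} is trivial for large $C$. Call the neurons of the first $N$ replicas \emph{tagged}. Call a spike \emph{simple} if exactly one neuron among its emitter and its $K-1$ targets is tagged. A tagged neuron $(m,i)$ emits simple spikes, and receives simple spikes of class $j$, at the respective rates
\[
\Big(1-\frac{N-1}{M-1}\Big)^{K-1}\lambda_{m,i}
\qquad\text{and}\qquad
\Big(1-\frac N{M-1}\Big)^{K-2}\frac1{M-1}\sum_{n>N}\lambda_{n,j}.
\]
These rates differ from $\lambda_{m,i}$ and $B_j$ by at most $C\eta$, where
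\[
\eta=\frac NM(Y_1+\lambda_{m,i})+\frac1M\sum_{n\le N}\sum_j\lambda_{n,j}.
\]
By \eqref{eq:input}, nonsimple spikes involve $(m,i)$ at rate at most $C\eta$ as well. Exchangeability and Lemma~\ref{lm:mom} give $\E\eta\le CN/M\le C/\sqrt M$.

Attach to each tagged neuron a Poisson-driven neuron $\Lambda_{m,i}$, with independent initial values of law $\pi_i$. Pair each stream of simple spikes, of rate $\alpha$, with the corresponding emission or reception event of $\Lambda_{m,i}$, of rate $\alpha'$. Let each simple spike trigger that event with probability $\min(1,\alpha'/\alpha)$, and let the event also occur alone at rate $(\alpha'-\alpha)_+$. The events of the attached neurons then have the prescribed intensities and never coincide. So the attached neurons are independent and stationary.

While $\lambda_{m,i}=\Lambda_{m,i}$, an event affecting only one of the two occurs at rate at most $C(|z|+\eta)$. At all times, they reset together at rate at least $r_i/2$. Hence $\chi(s)=\PP(\lambda_{m,i}(s)\ne\Lambda_{m,i}(s))$ satisfies
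\[
\chi(t)\le e^{-r_it/2}\chi(0)+C\int_0^te^{-r_i(t-s)/2}\,\E[|z(s)|+\eta(s)]\,ds\le e^{-r_it/2}\chi(0)+\frac C{\sqrt M}.
\]
The two records differ on $[t,t+T]$ with probability at most $\chi(t)+C(1+T)/\sqrt M$. Sum this bound over the $NK$ tagged neurons. In the RMF state we can take $\chi(0)=0$. Under $\Pi_M$, the law $\mathcal P^{M,N}_{t,T}$ does not depend on $t$, and we let $t\to\infty$.
\end{proof}

\subsection{Stability of the RMF state}\label{sec:stab}

\subsubsection{Linear response of a single neuron}

Consider the pure-jump process $X_t\ge0$ that increases by a copy of $J_{ij}$ at rate $\beta_j$, increases by $J_{i0}$ at rate $b_i-r_i$, and resets to $0$ at rate $r_i+X_t$. Its moments remain finite. Each $\zeta\in\cD$ is the tail function of a unique signed measure of total mass zero. Let $\zeta(t)$ be the tail function of the image of this measure under the semigroup of $X$. By Kolmogorov's equations, $\dot\zeta(t)=A_i\zeta(t)$, and $\dot\zeta(t)$ is itself the evolution of $A_i\zeta$. Define
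\[
O_i\zeta(t)=I\zeta(t),\qquad\text{so that}\qquad O_i\zeta(0)=I\zeta,\qquad (O_i\zeta)'=O_iA_i\zeta .
\]

\begin{lemma}\label{lm:resp}
We have $\|O_i\zeta\|\le\|\zeta\|$, so that $O_i$ extends to $H$. For any two tails $Q,Q'$,
\[
\|O_i(Q-Q')\|_{L^\infty}\le IQ+IQ'+C,\qquad\|O_i(Q-Q')\|_{L^1}\le C .
\]
Moreover, $g_{ij}=O_i\varphi_{ij}\in L^1\cap L^2$ and $S_i*g_{ij}=\beta_ik_{ij}\bar S_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:diss}, $\frac d{dt}\|\zeta(t)\|^2\le-(O_i\zeta(t))^2$, which gives the $L^2$ bound. The quantity $O_i(Q-Q')(t)$ is the difference of the values of $\E X_t$ for two initial laws. The $L^\infty$ bound follows from $\frac d{dt}\E X_t\le C-r_i\E X_t$.

For the $L^1$ bound, split the resets into those of a Poisson clock of rate $r_i$ and those occurring at rate $X_t$. Once the clock has rung, the initial law is forgotten. Thus $O_i(Q-Q')(t)=e^{-r_it}(m_Q(t)-m_{Q'}(t))$, where $m_Q(t)$ is the mean of the process without the clock. Now $\int_0^tm_Q$ is the expected number of resets of that process. It is at most $1+Ct$, because any two of these resets are separated by an upward jump. Hence $\int_0^\infty e^{-r_it}m_Q(t)\,dt\le C$.

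Started from $x$, the process $X$ has no reset in $(0,t]$ with probability $e^{-xt}S_i(t)$. Averaging over $x\sim\mathsf P_i(\lambda-r_i)$ gives \eqref{eq:first}. So the resets of $X$ and the spikes of $\Lambda_i$ started from $\lambda$ are delayed renewal processes with the same law. Their mean intensities agree, and therefore $g_{ij}=O_i\varphi_{ij}$.

Finally, for any initial law, a decomposition over the last spike gives
\[
1=\PP(\text{no spike in }(0,t])+\int_0^t\E\Lambda_i(s)\,S_i(t-s)\,ds .
\]
Under $\pi_i$, the probability on the right is therefore $\beta_i\bar S_i(t)$. By \eqref{eq:first}, an extra spike of class $j$ multiplies it by $1-k_{ij}(t)$. Subtracting the two decompositions proves the last claim.
\end{proof}

\subsubsection{Bound on the transfer function}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Drop the index $i$, fix $\omega$, and put
\[
\Phi(t)=\frac1{S(t)}\int_0^\infty e^{-\ii\omega s}S(t+s)\,ds .
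\]
Then $\Phi(0)=\hat S(\omega)$, $|\Phi|\le1/r$, and $\Phi'=(\ii\omega+h)\Phi-1$.

$i)$ \emph{Use of concavity.} We claim that
\begin{equation}\label{eq:key}
\int_0^\infty hS|\Phi|^2\le|\Phi(0)|^2 .
\end{equation}
Let $\Psi(t)=\int_0^te^{-\ii\omega s}\Phi(s)\,ds$ and $y(t)=e^{-\ii\omega t}S(t)\Phi'(t)$. From $\Phi''=(\ii\omega+h)\Phi'+h'\Phi$, we get $y'=Sh'\Psi'$. Three integrations by parts give
\begin{align*}
\int_0^\infty hS|\Phi|^2-|\Phi(0)|^2
&=\int_0^\infty S\,(|\Phi|^2)'=2\,\mathrm{Re}\int_0^\infty y\,\overline{\Psi'}\\
&=-\int_0^\infty Sh'\,(|\Psi|^2)'=\int_0^\infty(Sh')'\,|\Psi|^2 .
\end{align*}
There are no other boundary terms, because $\Psi(0)=0$, $\Psi$ grows at most linearly, $\Phi'$ and $h'$ are bounded, and $S(t)\le e^{-rt}$. Since $(Sh')'=S(h''-hh')\le0$, we obtain \eqref{eq:key}. The equation for $\Phi'$ shows that $\Phi$ is not identically zero, so \eqref{eq:key} also gives $\Phi(0)\ne0$.

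$ii)$ \emph{Summation over inputs.} By Fubini's theorem, $\int_t^\infty e^{-\ii\omega s}\bar S(s)\,ds=e^{-\ii\omega t}\int_t^\infty S\Phi$. Since $k_j(0)=0$ and $k_j'\ge0$, Lemma~\ref{lm:resp} yields
\[
\frac{|\Phi(0)\hat g_j(\omega)|}{\beta_i}
=\Big|\int_0^\infty k_j'(t)e^{-\ii\omega t}\Big(\int_t^\infty S\Phi\Big)dt\Big|
\le\int_0^\infty k_jS|\Phi| .
\]
Multiply by $\beta_j|a_j|$ and sum over $j$. By the Cauchy--Schwarz inequality and $\sum_j\beta_jk_j\le h$, the square of the sum is at most
\[
\Big(\sum_jp_{ij}|a_j|^2\Big)\int_0^\infty hS|\Phi|^2 .
\]
Inequality \eqref{eq:key} concludes the proof.
\end{proof}

\subsubsection{A local Lyapunov function}

Let $G$ act on $L^2(0,\infty)^K$ by $(Gy)_i=\sum_jg_{ij}*y_j$. By \eqref{eq:sub}, there are $s<1$ and a positive vector $w$ with $\sum_iw_ip_{ij}\le sw_j$. Proposition~\ref{prop:gain} and Plancherel's theorem show that $G$ is a strict contraction for the norm $(\sum_iw_i\beta_i^{-2}\|y_i\|^2)^{1/2}$. With $O\zeta=(O_i\zeta_i)_i$, the map
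\[
U=(1-G)^{-1}O:\ H^K\to L^2(0,\infty)^K
\]
is therefore bounded. It sends an initial perturbation to the resulting rates in the linearized network.

\begin{lemma}\label{lm:U}
For $\zeta\in\cD^K$, we have $2\langle U\zeta,U\cL\zeta\rangle=-|I\zeta|^2$.
\end{lemma}

\begin{proof}
The function $v=U\cL\zeta$ solves $v=(O\zeta)'+g\,I\zeta+Gv$, where $g=(g_{ij})$. Integrating shows that $y(t)=I\zeta+\int_0^tv$ solves $y=O\zeta+Gy$. As $G$ is causal and contracting, this equation has only one square-integrable solution on each bounded interval. Hence $y=U\zeta$. Both $y$ and $y'=v$ are in $L^2$, so $2\langle y,y'\rangle=-|y(0)|^2$.
\end{proof}

Put $r_*=\min_ir_i$. By \eqref{eq:diss} and Young's inequality, $2\langle\zeta,\cL\zeta\rangle\le-r_*\|\zeta\|^2+C_1|I\zeta|^2$ for some constant $C_1$. The inner product
\[
[\zeta,\zeta']=\langle\zeta,\zeta'\rangle+(C_1+2)\langle U\zeta,U\zeta'\rangle
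\]
is equivalent to that of $H^K$, and Lemma~\ref{lm:U} gives
\begin{equation}\label{eq:lin}
2[\zeta,\cL\zeta]\le-2|I\zeta|^2-r_*\|\zeta\|^2 .
\end{equation}
Our Lyapunov function is $\cE=[\xi,\xi]$.

\begin{lemma}\label{lm:lyap}
There are $\delta,\gamma>0$, independent of $M$, such that
\begin{equation}\label{eq:lyap}
\cA\cE\le-|z|^2-\gamma\cE+CY_2/M\qquad\text{on }\{\cE\le\delta\}.
\end{equation}
In every state, a spike changes $\cE$ by at most $CY_1/M$.
\end{lemma}

\begin{proof}
We have $2|[\xi,\cN]|\le C|z|\|\xi\|^2\le|z|^2+C\|\xi\|^4$. Together with \eqref{eq:quad} and \eqref{eq:lin}, this proves \eqref{eq:lyap}.

A spike changes $\xi$ by $\zeta/M$, where each $\zeta_i$ is a difference of two tails. The change in $\cE$ is $2[\xi,\zeta]/M+[\zeta,\zeta]/M^2$. Every intensity is at most $MY_1$, so \eqref{eq:holder} gives $[\zeta,\zeta]\le CMY_1$. Since $|\zeta_i|\le1$, we have $|\langle\xi,\zeta\rangle|\le CY_1$.

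It remains to bound $\langle U\xi,U\zeta\rangle$. From $U\xi=O\xi+GU\xi$ and Lemma~\ref{lm:resp},
\[
\|U\xi\|_{L^\infty}\le CY_1+C\|g\|\|U\xi\|\le CY_1 .
\]
Also $U\zeta=O\zeta+(1-G)^{-1}GO\zeta$, where $\|O\zeta\|_{L^1}\le C$ and $\|GO\zeta\|\le C\|g\|\|O\zeta\|_{L^1}\le C$. Hence
\[
|\langle U\xi,U\zeta\rangle|\le C\|U\xi\|_{L^\infty}+C\|U\xi\|\le CY_1 .\qedhere
\]
\end{proof}

\subsubsection{Exponentially long times}

\begin{proof}[Proof of Theorem~\ref{th:long}]
For constants $\rho$ and $\epsilon$ chosen below, let
\[
\sigma=\inf\big\{t\ge0:\ Y_1>\rho,\ \text{ or }\ \max_{m,i}\lambda_{m,i}>\epsilon M,\ \text{ or }\ \cE>\delta\big\}.
\]
If $W\ge0$ and $\cA W$ is at most a constant $\ell\ge0$ before $\sigma$, then localization and Fatou's lemma give $\E[W(t\wedge\sigma)\mid\lambda(0)]\le W(0)+\ell t$. We combine this with Markov's inequality for each of the three ways to exit.

$i)$ \emph{Total rate.} Take $W=e^{MY_1}$. A spike emitted at intensity $\lambda$ multiplies $W$ by at most $e^{C-\lambda}$, and $\lambda e^{C-\lambda}$ is bounded. Relaxation contributes at most $CMW$. Hence, in every state,
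\[
\cA W\le M(C_2-Y_1)W\le e^{C_2M}.
\]
Enlarge $C_2$ so that $\E W(0)=\prod_i(\int e^\lambda d\pi_i)^M\le e^{C_2M}$, and put $\rho=C_2+1$. Then
\[
\PP(\sigma\le t,\ Y_1(\sigma)\ge\rho)\le(1+t)e^{-M}.
\]

$ii)$ \emph{Largest intensity.} Before $\sigma$, we have $Y_2/M\le\epsilon\rho$. Fix $\epsilon$ so small that the last term in \eqref{eq:lyap} is then at most $\gamma\delta/4$. Take $W=\sum_{m,i}e^{\lambda_{m,i}}$, for which $\E W(0)\le CM$. Before $\sigma$, input rates are at most $2\rho$, so
\[
\cA W\le\sum_{m,i}\big((C-\lambda_{m,i})e^{\lambda_{m,i}}+C\lambda_{m,i}\big)\le CM .
\]
Thus $\PP(\sigma\le t,\ \max\lambda_{m,i}(\sigma)\ge\epsilon M)\le CM(1+t)e^{-\epsilon M}$.

$iii)$ \emph{Lyapunov function.} Take $W=e^{\theta M\cE}$. Before $\sigma$, spikes occur at total rate at most $M\rho$, and each changes $\theta M\cE$ by at most $C\theta$. We use $e^u\le1+u+u^2$ for $|u|\le1$. For a small fixed $\theta>0$, this gives
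\[
\cA W\le\theta M(\cA\cE+C\theta)W\le\gamma\theta M(\delta/2-\cE)W\le\gamma e^{\theta M\delta/2}.
\]
Therefore
\[
\PP(\sigma\le t,\ \cE(\sigma)\ge\delta)\le\PP(\cE(0)>\delta/2)+(1+\gamma t)e^{-\theta M\delta/2}.
\]
To bound the first term, note that $\|\xi_i\|^2\le CY_1\|\xi_i\|_{L^\infty}$. For each $x$, the function $\lambda\mapsto e_i(\lambda)(x)$ is monotone with values in $[0,1]$. So $\|\xi_i(0)\|_{L^\infty}$ is at most the Kolmogorov distance between $\pi_i$ and the empirical law of $M$ independent samples from it. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas}, this distance exceeds $u$ with probability at most $2e^{-2Mu^2}$. Since $\PP(Y_1(0)>\rho)\le e^{-M}$, we get $\PP(\cE(0)>\delta/2)\le Ce^{-cM}$.

$iv)$ \emph{Conclusion.} The three steps provide $c>0$ such that $\PP(\sigma\le t)\le C(1+t)e^{-2cM}$. By independence, $\E\cE(0)\le C/M$. Apply Dynkin's formula to $e^{\gamma t}\cE$ stopped at $\sigma$. With \eqref{eq:lyap} and Lemma~\ref{lm:mom}, we obtain
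\[
\int_0^te^{-\gamma(t-s)}\,\E\big[|z(s)|^2\one_{s<\sigma}\big]\,ds\le C/M\qquad\text{for all }t\ge0 .
\]
For $s\le e^{cM}+1$, the Cauchy--Schwarz inequality and Lemma~\ref{lm:mom} give
\[
\E\big[|z(s)|^2\one_{\sigma\le s}\big]\le C\,\PP(\sigma\le s)^{1/2}\le C/M .
\]
This proves the bound on the empirical rates, and Lemma~\ref{lm:couple} yields \eqref{eq:PH}.
\end{proof}

\subsection{Convergence of the invariant laws}\label{sec:inv}

In this subsection, expectations are taken under $\Pi_M$.

\subsubsection{The heterogeneous case}

\begin{proof}[Proof of Theorem~\ref{th:stat} under (a) or (b)]
Set
\[
u_i=\frac1{\beta_i}\sum_j\beta_j\varphi_{ij},\qquad
\Gamma_{ij}=\frac{\beta_j}{\beta_i}\int_0^\infty\frac{\varphi_{ij}(x)u_i(x)}{2(r_i+x)}\,dx,\qquad
\Theta_{ij}=\frac{\mu_{ij}\beta_j}{r_i\beta_i}.
\]
By \eqref{eq:flux}, we have $0\le u_i\le1$. Also $Iu_i=r_i\sum_j\Theta_{ij}$.

$i)$ \emph{The spectral radius of $\Gamma$ is less than one.} The weight $1/(r_i+x)$ is decreasing, so
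\[
\sum_j\Gamma_{ij}=\int_0^\infty\frac{u_i^2\,dx}{2(r_i+x)}\le\int_0^{Iu_i}\frac{dx}{2(r_i+x)}=\frac12\log\Big(1+\sum_j\Theta_{ij}\Big).
\]
Under (b), these row sums are less than $1$. Under (a), the matrix $\Theta$ is similar to $(\mu_{ij}/r_i)$, so $\Theta v\le sv$ for some $s<4$ and some positive vector $v$. The Cauchy--Schwarz inequality gives
\[
\Big(\sum_j\Gamma_{ij}\sqrt{v_j}\Big)^2\le\Big(r_i\sum_j\Theta_{ij}v_j\Big)\int_0^\infty\frac{u_i^3\,dx}{4(r_i+x)^2}\le\frac s4\,v_i .
\]
In both cases, $\spr\Gamma<1$.

$ii)$ \emph{A global Lyapunov function.} Choose $\theta\in(0,1)$ and a positive vector $w$ with $\sum_iw_i\Gamma_{ij}\le\theta^2w_j$. Put $a_j=z_j/\beta_j$. Since $(\sum_jz_j\varphi_{ij})^2\le\beta_iu_i\sum_j\beta_j\varphi_{ij}a_j^2$, Young's inequality gives
\[
2\sum_jz_j\langle\xi_i,\varphi_{ij}\rangle\le2\theta\int_0^\infty(r_i+x)\xi_i^2\,dx+\frac{\beta_i^2}\theta\sum_j\Gamma_{ij}a_j^2 .
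\]
Inserting this in \eqref{eq:energy}, we find that in every state
\[
\cA\sum_i\frac{w_i}{\beta_i^2}\|\xi_i\|^2\le-(1-\theta)\sum_i\frac{w_i}{\beta_i^2}\big(z_i^2+2r_i\|\xi_i\|^2\big)+CY_2/M .
\]
The left-hand side has mean zero. Hence $\E[|z|^2+\|\xi\|^2]\le C/M$, and Lemma~\ref{lm:couple} gives \eqref{eq:PH}.

$iii)$ \emph{Mean rates.} Let $\zeta=\E\xi\in\cD^K$. From $\E\cA\xi=0$, we get
\[
\|\cL\zeta\|\le C\,\E\big[|z|\|\xi\|+Y_1/M\big]\le C/M .
\]
Then \eqref{eq:lin} gives $2|I\zeta|^2+r_*\|\zeta\|^2\le C\|\zeta\|/M$. It follows that $\|\zeta\|\le C/M$ and $|I\zeta|\le C/M$. By exchangeability, $I\zeta_i=\E\lambda_{m,i}-\beta_i$.
\end{proof}

\subsubsection{The counting model case}

\begin{proof}[Proof of Theorem~\ref{th:stat} under (c)]
By Theorem~\ref{th:unique} and symmetry, all classes have the same rate $\beta$ and the same law $\pi$. Every neuron eventually resets, so under $\Pi_M$ all intensities lie among the levels $\ell_n=b+n\mu$, $n\ge0$. Symmetry alone does not prevent the classes from oscillating out of phase, so we first show that they synchronize.

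$i)$ \emph{Synchronization.} Write $\Delta$, $D$, and $R$ for the common operators. Fix $i\ne j$, and put $\zeta=Q_i-Q_j=\xi_i-\xi_j$ and $s=I\zeta=B_i-B_j$. By \eqref{eq:AQ},
\[
\cA\zeta=\Big(\sum_{l\ne i}B_l\Big)D\zeta-s\,\Delta[Q_j]-R\zeta+\varepsilon_i-\varepsilon_j .
\]
The function $\Delta[Q_j]$ takes values in $[0,1]$ and has integral $\mu$, so $\|\Delta[Q_j]\|^2\le\mu$. The function $\zeta$ is constant on each interval $[n\mu,(n+1)\mu)$, so $2\int x\zeta^2dx\ge\mu\|\zeta\|^2$. Then \eqref{eq:diss} and \eqref{eq:quad} give
\[
\cA\|\zeta\|^2\le-s^2-(2b+\mu)\|\zeta\|^2+2\sqrt\mu\,|s|\,\|\zeta\|+\frac{CY_2}M\le-\frac{2b}{2b+\mu}s^2+\frac{CY_2}M .
\]
Hence $\E(B_i-B_j)^2\le C/M$.

$ii)$ \emph{The pooled population.} Let $f_n$ be the fraction of all $KM$ neurons at level $\ell_n$, and let $\pi(n)$ be the mass of $\pi$ at that level. Both vanish for $n=-1$. Put $\bar B=\sum_n\ell_nf_n$ and $\nu=(K-1)\bar B$. By \eqref{eq:input}, the total input rate of $(m,i)$ is
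\[
\nu+(\bar B-B_i)+\frac1{M-1}\sum_{j\ne i}(B_j-\lambda_{m,j}).
\]
Consequently,
\[
\cA f_n=\nu(f_{n-1}-f_n)-\ell_nf_n+\bar B\one_{n=0}+\epsilon_n,
\]
where $\sum_n(1+n)|\epsilon_n|\le CY_1\max_i|\bar B-B_i|+CY_2/M$. By step $i)$ and Lemma~\ref{lm:mom}, this sum has mean at most $C/\sqrt M$.

The law $\pi$ satisfies $(K-1)\beta(\pi(n-1)-\pi(n))=\ell_n\pi(n)-\beta\one_{n=0}$. Put $v_n=f_n-\pi(n)$, $\bar z=\bar B-\beta$, and $\hat\pi_n=\ell_n\pi(n)/\beta$, so that $\sum_n\hat\pi_n=1$. The terms in $\one_{n=0}$ cancel, and we obtain
\begin{equation}\label{eq:v}
\cA v_n=\nu(v_{n-1}-v_n)-\ell_nv_n+\bar z\hat\pi_n+\epsilon_n .
\end{equation}

$iii)$ \emph{Smoothing the absolute value.} Let $\eta_n=(1+n)^{-4}M^{-1/2}$ and $\psi_n(v)=(v^2+\eta_n^2)^{1/2}$. Then $|\psi_n'|\le1$, $v\psi_n'(v)\ge|v|-\eta_n$, and $\psi_n''\le1/\eta_n$. The variable $v_n$ jumps by at most $1/M$, at a rate at most $CM\alpha_n$, where
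\[
\alpha_n=\ell_nf_n+Y_1(f_{n-1}+f_n+\one_{n=0}).
\]
From $\E\cA\psi_n(v_n)=0$, \eqref{eq:v}, and Taylor's formula, we get
\begin{equation}\label{eq:level}
\E\big[(\nu+\ell_n)|v_n|\big]\le\E\big[\nu|v_{n-1}|\big]+\hat\pi_n\E|\bar z|+\delta_n,
\end{equation}
where
\[
\delta_n=\E\Big[(\nu+\ell_n)\eta_n+|\epsilon_n|+\frac{C\alpha_n}{M\eta_n}\Big].
\]
Since $\sum_n(1+n)^5\alpha_n\le CY_6$, Lemma~\ref{lm:mom} gives $\sum_n(1+n)\delta_n\le C/\sqrt M$.

$iv)$ \emph{Summation over levels.} As $\sum_nv_n=0$, we have $|\bar z|\le\sum_n(\ell_n-b)|v_n|$. Summing \eqref{eq:level} over $n$ therefore gives
\begin{equation}\label{eq:tv}
b\sum_n\E|v_n|\le C/\sqrt M .
\end{equation}
Next multiply \eqref{eq:level} by $n$ and sum. Using $\nu\sum_n|v_n|\le(K-1)(\beta\sum_n|v_n|+2|\bar z|)$, we find
\[
\sum_nn\ell_n\E|v_n|\le\E\Big[\nu\sum_n|v_n|\Big]+C\,\E|\bar z|+\frac C{\sqrt M}\le C_3\sum_n\ell_n\E|v_n|+\frac C{\sqrt M}.
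\]
On the right, the terms with $n\ge2C_3$ are absorbed by the left-hand side, and the others are controlled by \eqref{eq:tv}. Thus $\E|\bar z|\le C/\sqrt M$. With step $i)$, this gives $\E|z|\le C/\sqrt M$, and Lemma~\ref{lm:couple} concludes the proof.
\end{proof}

\section{Future directions}\label{sec:future}

We have not proved that $\Pi_M$ converges to the RMF state for heterogeneous networks that satisfy neither (a) nor (b). For such networks, Theorem~\ref{th:unique} rules out a second equilibrium, and Theorem~\ref{th:long} shows that the RMF state persists for exponentially long times. Neither excludes a nonstationary attractor far from equilibrium, such as an oscillation of large amplitude. A version of Proposition~\ref{prop:gain} for modulations of finite amplitude would be a natural way to exclude one.

Our arguments use both excitation and the inequality $r_i\le b_i$, through the monotonicity and concavity of the hazard rate. With inhibition, several RMF states may coexist \cite{YT}. It would be useful to know whether each linearly stable state then satisfies an analogue of Theorem~\ref{th:long}.

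\end{document}
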